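\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\bep}{\bar\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

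\begin{document}

\title[The BNSP system uniformly in both viscosities]{Global stability and large time behavior of the compressible bipolar Navier--Stokes--Poisson system uniformly in both viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D compressible bipolar Navier--Stokes--Poisson (BNSP) system when the viscosities of the ions and the electrons are multiplied by independent parameters $\ep_1,\ep_2\in[0,1]$. Assuming that the two sound speeds differ, we prove three results. First, small perturbations of the equilibrium give global classical solutions, with a smallness threshold independent of $(\ep_1,\ep_2)$. Only the divergence--free part of the $i$--th velocity has to be of size $\ep_i$. Either fluid may be inviscid, and the data may carry a net charge. Second, for data with low frequencies in $\dot B^{-s}_{2,\infty}$, $0<s<\frac12$, the solution decays in $L^2$ at the rate $(1+\max\{\ep_1,\ep_2\}t)^{-s/2}$, and a matching lower bound holds for suitable data. Thus the electric field makes the larger viscosity act on both fluids. Third, the limits in which one or both viscosities vanish hold uniformly on $[0,\infty)\times\R^3$. The assumption on the sound speeds cannot be dropped.
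\end{abstract}

\maketitle

\section{Introduction}

In the two--fluid description of an unmagnetized plasma, ions and electrons are compressible gases which occupy the same region and interact through the electric field of their charges. Their viscosities are usually small and of quite different sizes. We therefore give each gas its own parameter $\ep_i\in[0,1]$ and consider the bipolar Navier--Stokes--Poisson (BNSP) system
\begin{equation}\label{bnsp}
\left\{\begin{aligned}
&\partial_t\rho_i+\dv(\rho_iu_i)=0,\\
&\rho_i(\partial_tu_i+u_i\cdot\nabla u_i)+\nabla P_i(\rho_i)=\ep_i(\mu_i\Delta u_i+\nu_i\nabla\dv u_i)+q_i\rho_i\nabla\phi,\qquad i=1,2,\\
&\Delta\phi=Z\rho_1-\rho_2,
\end{aligned}\right.
\end{equation}
for $x\in\R^3$ and $t\ge0$, with initial data
\begin{equation}\label{data}
(\rho_i,u_i)(0,x)=(\rho_{i0},u_{i0})(x)\to(\bar\rho_i,0)\quad\text{as }|x|\to\infty .
\end{equation}
The index $1$ refers to the ions and the index $2$ to the electrons. The charges are $q_1=Z>0$ and $q_2=-1$, and the background densities are $\bar\rho_1=1/Z$ and $\bar\rho_2=1$. The fixed constants $\mu_i,\nu_i$ satisfy $\mu_i>0$ and $\mu_i+\nu_i>0$. The pressures are smooth with $P_i'>0$, and $c_i=P_i'(\bar\rho_i)^{1/2}$ are the sound speeds. We put $\bep=\max\{\ep_1,\ep_2\}$.

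For the unipolar (UNSP) system with a fixed viscosity, optimal decay rates were found by Li--Matsumura--Zhang \cite{LMZ} and Wang \cite{W}. Without viscosity, small irrotational solutions are still global, because the electric field makes sound waves dispersive. This is due to Guo \cite{G} for electrons and to Guo--Pausader \cite{GP} for ions. Germain--Masmoudi--Pausader \cite{GMP} removed the neutrality assumption for electrons. Rousset--Sun \cite{RS} joined the viscous and inviscid theories. For each of the two unipolar models they proved global stability uniformly in the viscosity, provided the divergence--free part of the velocity is small compared with the viscosity. See \cite{SXZ} for a related study of Riesz interactions.

For the BNSP system the two theories have remained separate. With $\ep_1=\ep_2=1$, Li--Yang--Zou \cite{LYZ} treated equal viscosities and Wu--Zhang--Zhang \cite{WZZ} treated unequal ones. Chen--Wu--Zhang \cite{CWZ}, whose paper is our starting point, obtained upper and lower decay rates for all derivatives and showed how they depend on the initial electric field. Wu--Wang \cite{WW} gave space--time estimates. In these works dissipation controls the nonlinearity, so the admissible size of the data depends on both viscosities, and both must be positive. With $\ep_1=\ep_2=0$, Guo--Ionescu--Pausader \cite{GIP} constructed global solutions for localized, neutral, irrotational data in a physical range of parameters, by a detailed analysis of space--time resonances. A model in which friction acts on one fluid and the other is pressureless is studied in \cite{CTZ}.

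It is natural to ask whether the stability of the viscous plasma survives at large and unrelated Reynolds numbers, and which viscosity then governs the return to equilibrium. We answer both questions on the whole square $(\ep_1,\ep_2)\in[0,1]^2$.

We first fix some notation. Constants in $\lesssim$ and $\approx$ may depend on $Z,P_i,\mu_i,\nu_i$ and on the indices $l,s$ below, but never on $\ep_1,\ep_2$ or on time. We write $\jp x=(1+|x|^2)^{1/2}$, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. For dyadic $\la>0$, $f_\la$ is the radial Littlewood--Paley piece of $f$ with frequencies in $\la/2\le|\xi|\le2\la$, and $\la_*=\min\{\la,1\}$.

Let $\Omega=x\times\nabla$ be the rotation fields. They act on vector fields as Lie derivatives, so they commute with $\nabla,\dv,\curl,\PP,\QQ$ and radial multipliers. The symbol $\Gamma^\alpha$ always denotes an ordered monomial $\partial^\beta\Omega^{\beta'}$ of total order $|\alpha|$ with \emph{at most three rotations}. Reordering the factors, or letting $\Omega$ act componentwise, only adds monomials of lower order with no more rotations. Set
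\[
\|f\|_k=\|f\|_{\cH^k}=\sum_{|\alpha|\le k}\|\Gamma^\alpha f\|_{L^2},\qquad
\|f\|_{k,s}=\|f\|_k+\sup_{\la\le1}\la^{-s}\|f_\la\|_3 .
\]
Finally, let
\[
n_i=\rho_i/\bar\rho_i-1,\qquad E=\nabla\phi=\nabla\Delta^{-1}(n_1-n_2),\qquad U=(n_1,u_1,n_2,u_2,E).
\]

\begin{theorem}\label{main}
Assume $c_1\ne c_2$. Let $l\ge20$ be an integer and $0<s<\frac12$. There are $\delta_0,C>0$ such that the following statements hold for all $(\ep_1,\ep_2)\in[0,1]^2$ and $0<\delta\le\delta_0$.

\noindent$\bullet$ \textbf{Global existence.} If
\begin{equation}\label{hyp}
\|U_0\|_{l,s}+\sum_i\ep_i\|n_{i0}\|_{l+1}\le\delta,\qquad \|\PP u_{i0}\|_{l-1,s}\le\delta\ep_i\quad(i=1,2),
\end{equation}
then \eqref{bnsp}--\eqref{data} has a unique global classical solution $U\in C([0,\infty);H^l)$, and
\begin{gather}
\sup_{t\ge0}\|U(t)\|_{l,s}^2+\sum_i\int_0^\infty\Big(\ep_i\|\nabla u_i\|_l^2+\|(n_i,u_i)\|_{W^{1,\infty}}^2\Big)dt\le C\delta^2,\label{bound}\\
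\sup_{t\ge0}\|\PP u_i(t)\|_{l-1,s}\le C\delta\ep_i\quad(i=1,2).\label{wbound}
\end{gather}

\noindent$\bullet$ \textbf{Upper decay rate.} For all $t\ge0$,
\begin{equation}\label{upper}
\|U(t)\|_{L^2}\le C\delta(1+\bep t)^{-s/2}.
\end{equation}

\noindent$\bullet$ \textbf{Lower decay rate.} If in addition $\|(U_0)_\la\|_{L^2}\ge\delta^{3/2}\la^s$ for all dyadic $\la\le1$, then for all $t\ge0$,
\begin{equation}\label{lower}
\|U(t)\|_{L^2}\ge C^{-1}\delta^{3/2}(1+\bep t)^{-s/2}.
\end{equation}

\noindent$\bullet$ \textbf{Vanishing viscosity limits.} Fix data with $\PP u_{10}=\PP u_{20}=0$ and $\|U_0\|_{l,s}+\sum_i\|n_{i0}\|_{l+1}\le\delta$. Then the solution $U^\ep$, as a function of $\ep=(\ep_1,\ep_2)$, is continuous from $[0,1]^2$ into $L^\infty([0,\infty)\times\R^3)$.
\end{theorem}

\begin{Remark}
If $(n_{i0},u_{i0})$ and its rotational derivatives up to order three are in $L^1$, then $\|(U_0)_\la\|_3=O(\la^{1/2})$. Hence all sufficiently small irrotational Schwartz perturbations are admissible, whether or not $\int(Z\rho_{10}-\rho_{20})\,dx$ vanishes. No weights in $|x|$ are imposed apart from those contained in the three rotations. The condition on $\PP u_{i0}$ has the same scaling as in \cite{RS}. It involves $\ep_i$ rather than $\bep$ because the electric force does not act on vorticity.
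\end{Remark}

\begin{Remark}
The theorem is false without the assumption $c_1\ne c_2$. Take $Z=1$, $P_1=P_2=\rho^2$, $\ep_1=\ep_2=0$, and the same data for both fluids. Then $E=0$ and each fluid solves the compressible Euler equations. By Sideris \cite{Si}, there are arbitrarily small smooth compactly supported perturbations with zero initial velocity which break down in finite time.
\end{Remark}

\begin{Remark}
To our knowledge, Theorem \ref{main} is the first global result for the BNSP system that is uniform in the viscosities, even when $\ep_1=\ep_2$, and the first in which exactly one fluid is viscous. By \eqref{upper}, an inviscid irrotational fluid loses all its energy when it is coupled electrically to a viscous one. At $\ep=(0,0)$ we obtain global solutions of the two--fluid Euler--Poisson system without the neutrality and parameter restrictions of \cite{GIP}.

The uniformity has a price. For the integrable data of Remark 1, \eqref{upper} gives every exponent below $\frac14$, which is the exponent of \cite{LMZ,CWZ} for general $L^1$ data at fixed viscosity. We do not prove uniform versions of that endpoint, of the faster rates in \cite{CWZ}, or of the pointwise rates in \cite{GIP,RS}. Note also that the limit $\ep\to(0,0)$ cannot hold in $L^\infty_tL^2_x$ for nonzero data, since the limiting solution conserves energy.
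\end{Remark}

Let us outline the proof. The method of \cite{RS} inserts viscosity into normal forms in order to obtain time--integrable decay. For two fluids there are resonant spheres \cite{GIP}, and unequal viscosities do not commute with the inviscid linear flow. We use neither integrable decay nor an analysis of resonances between waves. There are five steps.

First, we show that the linear flow is damped at the rate $\bep|\xi|^2\jp\xi^{-6}$. This is a quantitative form of the Shizuta--Kawashima condition \cite{SK}. It allows us to treat viscosity as a source in $L^1_tL^2_x$, as in Danchin's work on the low Mach number limit \cite{D}.

Second, we prove that the spherical $L^2$ means of a linear wave on the shell $|x|\approx R$ are $O(R^{-1/2-\sigma})$ in $L^2_tL^\infty_r$, for some $\sigma>0$. Since the local energy norm on this shell is $O(R^{1/2})$, quadratic terms can be summed over dyadic shells. Combining local energy with rotations goes back to Keel--Smith--Sogge \cite{KSS}. For the wave equation there is no gain $\sigma$, and one gets only almost global existence. Spherically averaged Strichartz estimates were used for the Zakharov system by Guo--Lee--Nakanishi--Wang \cite{GLNW}. We obtain the gain by observing that a sphere of radius $R$ looks flat for a time $R^{1/2}$. This argument tolerates the inflection of the ion--acoustic dispersion relation.

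Third, we recover the derivative lost in Duhamel's formula by a Morawetz estimate for the quasilinear system, in the spirit of Metcalfe--Sogge \cite{MS}. The Poisson coupling cancels in it exactly. The viscous error requires dissipation of each density at its own rate $\ep_i$. We obtain this from an effective velocity functional, as in Bresch--Desjardins \cite{BD}, with a nonlocal correction that removes the cross terms between the two fluids.

Fourth, we keep the vorticities of size $\ep_i$. The stretching coefficient $\nabla u_i$ is not known to be integrable in time, but its main part is the time derivative of a displacement gradient. We remove it by a change of unknown, which is a normal form in the sense of Shatah \cite{Sh}.

Last, we derive the decay rates from the physical energy and interpolation with a negative norm, following Guo--Wang \cite{GW}, and we pass to the limit in the viscosities.

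\section{Reformulation of the Problem and Linear Estimates}

\noindent\textbf{2.1 Linearized System}

Let $D_i=\partial_t+u_i\cdot\nabla$, $\cL_i=\mu_i\Delta+\nu_i\nabla\dv$ and $a_i=P_i'(\rho_i)/(1+n_i)$. Then \eqref{bnsp} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_in_i+(1+n_i)\dv u_i=0,\\
&D_iu_i+a_i\nabla n_i-q_iE=\ep_i\rho_i^{-1}\cL_iu_i,\\
&\partial_tE+\QQ\big((1+n_1)u_1-(1+n_2)u_2\big)=0 .
\end{aligned}\right.
\end{equation}
We write it as $\partial_tU=\mathbb BU+F$, that is,
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tn_i+\dv u_i=-\dv(n_iu_i),\\
&\partial_tu_i+c_i^2\nabla n_i-q_iE-\ep_i\bar\rho_i^{-1}\cL_iu_i=-u_i\cdot\nabla u_i-(a_i-c_i^2)\nabla n_i-\ep_i n_i\rho_i^{-1}\cL_iu_i,\\
&\partial_tE+\QQ(u_1-u_2)=-\QQ(n_1u_1-n_2u_2).
\end{aligned}\right.
\end{equation}
Both $U$ and $F$ satisfy the constraint $E=\nabla\Delta^{-1}(n_1-n_2)$, and we consider $\mathbb B$ only on such states. We abbreviate $n=(n_1,n_2)$, $u=(u_1,u_2)$, and so on. In a computation concerning one fluid we drop its index.

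\medskip
\noindent\textbf{2.2 ``div--curl'' Decomposition}

Define
\[
w_i=\PP u_i,\qquad \omega_i=\curl u_i,\qquad X_i=-\nabla\Delta^{-1}n_i,\qquad U^\parallel=(n_1,\QQ u_1,n_2,\QQ u_2,E).
\]
The displacement $X_i\in\dot H^1$ satisfies
\begin{equation}\label{Xeq}
\dv X_i=-n_i,\qquad \partial_tX_i=u_i-w_i+\QQ(n_iu_i).
\end{equation}
Under the linear flow each $w_i$ solves a heat equation. To describe $U^\parallel$, put
\[
Y_i=\bar\rho_i^{1/2}|\xi|^{-1}\widehat{n_i},\qquad b_i=-\bar\rho_i^{1/2}|\xi|^{-1}\widehat{\dv u_i},\qquad e_i=q_i\bar\rho_i^{1/2},
\]
so that $e=(\sqrt Z,-1)$. Let $\mathbb M=|\xi|^2\operatorname{diag}(c_1^2,c_2^2)+e\otimes e$ and $V=(\mathbb M^{1/2}Y,b)$. Then
\[
|V|^2=\sum_i\bar\rho_i\big(c_i^2|\widehat{n_i}|^2+|\widehat{\QQ u_i}|^2\big)+|\widehat E|^2\approx|\widehat{U^\parallel}|^2,
\]
and \eqref{lin} gives
\begin{equation}\label{Veq}
\partial_tV=(\mathbb A-\mathbb D)V+G,\qquad
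\mathbb A=\begin{pmatrix}0&\mathbb M^{1/2}\\-\mathbb M^{1/2}&0\end{pmatrix},\qquad
\mathbb D=|\xi|^2\operatorname{diag}(0,0,\kappa_1\ep_1,\kappa_2\ep_2),
\end{equation}
where $\kappa_i=(\mu_i+\nu_i)/\bar\rho_i$ and $|G|\lesssim|\widehat F|$. Since $\mathbb A$ is skew--symmetric,
\begin{equation}\label{twoside}
e^{-C\bep|\xi|^2t}|\widehat f(\xi)|\lesssim|\widehat{e^{t\mathbb B}f}(\xi)|\lesssim|\widehat f(\xi)|\qquad(t\ge0).
\end{equation}

\medskip
\noindent\textbf{2.3 Spectral Analysis}

Let $\Lambda_-(\varrho)^2<\Lambda_+(\varrho)^2$ be the eigenvalues of $\mathbb M$ at $|\xi|=\varrho>0$. The eigenvalues of $\mathbb A$ are $\pm\mathrm i\Lambda_-$ and $\pm\mathrm i\Lambda_+$.

\begin{lemma}\label{spec}
(i) We have $\Lambda_-\approx\varrho$, $\Lambda_+\approx\Lambda_+-\Lambda_-\approx\jp\varrho$ and $\Lambda_\pm'\approx\varrho/\Lambda_\pm$. Each component of a unit eigenvector of $\mathbb M$ has modulus $\gtrsim\jp\varrho^{-2}$.

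(ii) The functions $\Lambda_\pm$ are real analytic on $(0,\infty)$ and have convergent expansions
\begin{align*}
&\Lambda_+=\sqrt{1+Z}+\beta_+\varrho^2+O(\varrho^4),\qquad \Lambda_-=c_0\varrho-\beta_-\varrho^3+O(\varrho^5)&&(\varrho\to0),\\
&\Lambda_\pm=c_i\varrho+\frac{e_i^2}{2c_i\varrho}+O(\varrho^{-3})&&(\varrho\to\infty).
\end{align*}
Here $c_0,\beta_\pm>0$, and $c_i$ is the larger sound speed for $\Lambda_+$ and the smaller one for $\Lambda_-$.
\end{lemma}

\begin{proof}
We have $\operatorname{tr}\mathbb M\approx\jp\varrho^2$ and $\det\mathbb M\approx\varrho^2\jp\varrho^2$. Since $c_1\ne c_2$,
\[
\Lambda_+^2-\Lambda_-^2=\big((\mathbb M_{11}-\mathbb M_{22})^2+4Z\big)^{1/2}\approx\jp\varrho^2 .
\]
A unit eigenvector $(v_1,v_2)$ satisfies $|v_1v_2|=\sqrt Z/(\Lambda_+^2-\Lambda_-^2)$, and the derivative of its eigenvalue with respect to $\varrho^2$ is $c_1^2v_1^2+c_2^2v_2^2$. This proves (i).

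The number $\varrho^2y$ is an eigenvalue exactly when $\sum_ie_i^2/(y-c_i^2)=\varrho^2$. On the interval between $c_1^2$ and $c_2^2$ the left side goes from $+\infty$ to $-\infty$ with negative derivative. The root in this interval gives $\Lambda_-$. It is analytic in $\varrho^2$ with negative derivative, also at $\varrho=0$. This yields the expansion of $\Lambda_-$ at $0$, and that of $\Lambda_+$ follows from the trace. At infinity the two roots are analytic in $\varrho^{-2}$ and equal $c_i^2+e_i^2\varrho^{-2}+O(\varrho^{-4})$.
\end{proof}

\medskip
\noindent\textbf{2.4 Dissipation for the Linear System}

\begin{lemma}\label{obs}
Every solution of \eqref{Veq} satisfies
\begin{equation}\label{obseq}
\frac{\bep|\xi|^2}{\jp\xi^6}\int_{t_1}^{t_2}|V|^2dt\lesssim|V(t_1)|^2+|V(t_2)|^2+\int_{t_1}^{t_2}\Big(\sum_i\ep_i|\xi|^2|b_i|^2+\bep|G|^2\Big)dt .
\end{equation}
If $G=0$ and $V(0)$ is supported in $\la/2\le|\xi|\le2\la$, then
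\begin{equation}\label{L1visc}
\int_0^\infty\|\mathbb DV\|_{L^2}\,dt\lesssim\jp\la^3\|V(0)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\bep>0$ and choose $i$ with $\ep_i=\bep$. Expand $V$ in an orthonormal eigenbasis of $\mathbb A$, with eigenvalues $\mathrm i\tau_j$. This writes $b_i=\sum_{j=1}^4z_j$, where by Lemma \ref{spec}
\[
\jp\xi^{-2}|V|\lesssim|z|\le|V|,\qquad \partial_tz_j=\mathrm i\tau_jz_j+O(|\tilde G|),\qquad \tilde G=G-\mathbb DV .
\]
For $j\ne k$ we have $|\tau_j-\tau_k|\gtrsim|\xi|$ and $\partial_t(z_j\bar z_k)=\mathrm i(\tau_j-\tau_k)z_j\bar z_k+O(|\tilde G||z|)$. We use this to integrate the cross terms in $|b_i|^2$ and apply Young's inequality:
\[
\int|z|^2dt\lesssim\int|b_i|^2dt+|\xi|^{-1}\big(|V(t_1)|^2+|V(t_2)|^2\big)+|\xi|^{-2}\int|\tilde G|^2dt .
\]
Multiplication by $\bep|\xi|^2\jp\xi^{-2}$ gives \eqref{obseq}.

If $G=0$, then $\frac d{dt}\|V\|_{L^2}^2=-2\|\mathbb D^{1/2}V\|_{L^2}^2$. So \eqref{obseq} shows that $\|V\|_{L^2}$ is at least halved on each interval of length $T_\la=C\jp\la^6/(\bep\la^2)$. On the $j$--th such interval, the Cauchy--Schwarz inequality gives
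\[
\int\|\mathbb DV\|_{L^2}dt\lesssim(\bep\la^2T_\la)^{1/2}2^{-j}\|V(0)\|_{L^2}.
\]
Summing in $j$ proves \eqref{L1visc}.
\end{proof}

\medskip
\noindent\textbf{2.5 Space--Time Estimates for the Linear System}

Let $B_R=\{|x|\le R\}$, $A_1=B_1$, and $A_R=B_R\setminus B_{R/2}$ for dyadic $R\ge2$. We use the radial functions
\[
[f]_k(x)=\sum_{|\alpha|\le k}\|(\Gamma^\alpha f)(|x|\,\cdot)\|_{L^2(\mathbb S^2)} .
\]

\begin{lemma}\label{key}
There is $\sigma\in(0,\frac12)$ with the following property. Let $(\Lambda,v)=(\Lambda_+,\la_*)$ or $(\Lambda_-,1)$, and let $f(t)=e^{\pm\mathrm it\Lambda(|\nabla|)}f_0$, where $\widehat{f_0}$ is supported in $\la/2\le|\xi|\le2\la$ and $\|f_0\|_{L^2}=1$. Then for all dyadic $R\ge1$,
\begin{gather}
\|f\|_{L^2(\R\times B_R)}\lesssim(R/v)^{1/2},\label{kato}\\
\big\|\sup_{A_R}[f]_0\big\|_{L^2(\R)}\lesssim\min\Big\{\la v^{-1/2}\jp{\la_*R}^{-1/2},\ \jp\la\la_*^{1/2}\jp{\la_*R}^{-1/2-\sigma}\Big\}.\label{gain}
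\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling and curvature.} Put $\Phi(\varrho)=(\Lambda(\la\varrho)-\Lambda(0))/(\la v)$ on $J=[\frac14,4]$. By Lemma \ref{spec}, $\Phi'\approx1$ and all derivatives of $\Phi$ are bounded, uniformly in $\la$. Let $h=1$ if $\Lambda=\Lambda_+$ and $\la\le1$, and $h=\min\{\la^2,\la^{-2}\}$ otherwise. For $b\ge0$ let $g(\tau)=\Phi(\varrho)$, where $\varrho=(\tau^2+b^2)^{1/2}$. We claim that for some fixed integer $k_0\ge3$,
\begin{equation}\label{type}
\sum_{k=2}^{k_0}|g^{(k)}(\tau)|\gtrsim h\qquad\text{whenever }\varrho\in J.
\end{equation}
A computation gives $\varrho^3g''=\varrho^3\Phi''+b^2(\Phi'-\varrho\Phi'')$. For large $\la$ this equals $he_i^2/c_i+O(h^2)+b^2(c_i+O(h))$, which is $\gtrsim h$. For small $\la$ and $\Lambda=\Lambda_+$ we have $g''=2\beta_++O(\la^2)$. For small $\la$ and $\Lambda=\Lambda_-$ we have, with errors in $C^1(J)$,
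\[
\varrho^3g''=-6\beta_-h\varrho^4+O(h^2)+b^2(c_0+O(h)).
\]
If $b^2\ge Ch$ with $C$ large, this is $\gtrsim h$. Otherwise $|\tau|\approx1$, and its $\tau$--derivative has modulus $\gtrsim h$.

Finitely many dyadic $\la$ remain. For these, $g$ is analytic and is not affine on any interval. Indeed, if $b>0$ it extends to an even nonconstant analytic function on $\R$, and if $b=0$ we use the expansion of $\Lambda$ at infinity. Compactness in $(\tau,b)$ now gives \eqref{type}.

Fix $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$. We split $\{\tau:\varrho\in J\}$ into $O(h^{-1})$ intervals, on each of which one derivative in \eqref{type} is $\gtrsim h$ in modulus. Van der Corput's lemma gives
\begin{equation}\label{vdc}
\sup_{y,b}\Big|\int e^{\mathrm i(y\tau+tg(\tau))}\tau^{2j}\chi(\varrho)^2d\tau\Big|\lesssim h^{-2}|t|^{-1/k_0},\qquad j=0,1.
\end{equation}

\emph{Step 2: planes.} Let $\psi=e^{\mathrm it\Phi(|\nabla|)}\chi(|\nabla|)\psi_0$. For every unit vector $\theta$ and every $T>0$,
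\begin{equation}\label{flat}
\int_0^T\sup_y\int_{x\cdot\theta=y}\big(|\psi|^2+|\theta\cdot\nabla\psi|^2\big)dS\,dt\lesssim h^{-2}T^{1-1/k_0}\|\psi_0\|_{L^2}^2 .
\end{equation}
To see this, apply Plancherel's theorem in the variables orthogonal to $\theta$ and move the supremum inside the frequency integral. For a transverse frequency of length $b$, the resulting one--dimensional $L^2_tL^\infty_y$ estimate follows from \eqref{vdc}, the $TT^*$ argument and Young's inequality in time.

From now on $\widehat{\psi_0}$ is supported in $\frac12\le|\xi|\le2$ and $\|\psi_0\|_{L^2}=1$. Split this support into six pieces, on each of which some $\partial_{\xi_j}\Phi(|\xi|)$ has a fixed sign and modulus $\gtrsim1$. On such a piece, the change of variables $\xi_j\mapsto\Phi$ and Plancherel's theorem bound the $L^2$ norm of the solution on $\R\times\{x_j=y\}$, uniformly in $y$. Hence
\begin{equation}\label{unitkato}
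\|\partial^\beta\psi\|_{L^2(\R\times B_R)}^2\lesssim_\beta R\qquad(R>0).
\end{equation}
Rescaling gives \eqref{kato}.

\emph{Step 3: spheres.} Let $Q(t)=\sup_{R/2\le r\le R}\int_{|x|=r}|\psi|^2dS$, where $R\ge1$. We claim that
\begin{equation}\label{sphere}
\int_\R Q\,dt\lesssim R\min\{1,h^{-2}R^{-1/(2k_0)}\}.
\end{equation}
The first bound follows from \eqref{unitkato} and the trace inequality. For the second we may take $R$ large. Let $L=R^{1/2}$ and $T=cL$ with $c$ small. For $0\le t\le T$, the kernel of $e^{\mathrm it\Phi(|\nabla|)}\chi(|\nabla|)$ is $O(|x|^{-8})$ on $|x|\ge L$, by nonstationary phase.

Cover the shell by boundedly overlapping balls $B$ of radius $L$ centered in it. Fix $t_0$, and for $t_0\le t\le t_0+T$ let
\[
\psi_B(t)=e^{\mathrm i(t-t_0)\Phi(|\nabla|)}\chi(|\nabla|)\big(\mathbf 1_{2B}\psi(t_0)\big),\qquad m(t_0)=\int\jp{x/R}^{-8}|\psi(t_0,x)|^2dx .
\]
The kernel bound and the Cauchy--Schwarz inequality give $|\psi-\psi_B|^2\lesssim L^{-5}m(t_0)$ on $B$. These errors contribute at most $CTR^2L^{-5}m(t_0)\lesssim m(t_0)$ to $\int_{t_0}^{t_0+T}Q\,dt$.

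Let $\theta$ be the direction of the center of $B$. Since $L^2=R$, the set $B\cap\{|x|=r\}$ is a graph of bounded slope over $\theta^\perp$ and lies in the slab $r-2\le x\cdot\theta\le r$. The one--dimensional Sobolev inequality gives
\[
\int_{B\cap\{|x|=r\}}|\psi_B|^2dS\lesssim\sup_y\int_{x\cdot\theta=y}\big(|\psi_B|^2+|\theta\cdot\nabla\psi_B|^2\big)dS .
\]
We apply \eqref{flat} and sum over $B$, which yields
\[
\int_{t_0}^{t_0+T}Q\,dt\lesssim h^{-2}T^{1-1/k_0}m(t_0).
\]
By \eqref{unitkato}, $\int m(t_0)dt_0\lesssim R$. Integrating in $t_0$ and dividing by $T$ proves \eqref{sphere}.

\emph{Step 4: conclusion.} Let $\sigma=1/(16k_0)$. By \eqref{sphere}, for $R\ge1$,
\[
\Big\|\sup_{R/2\le|x|\le R}[\psi]_0\Big\|_{L^2(\R)}\lesssim R^{-1/2}\min\{1,h^{-1/4}R^{-\sigma}\}.
\]
Also $\|\psi\|_{L^2_tL^\infty(B_1)}\lesssim1$ by \eqref{unitkato}. Returning to $f$ multiplies these bounds by $\la v^{-1/2}$ and replaces $R$ by $\la R$. If $\la\le1$, then $\la v^{-1/2}h^{-1/4}=\la^{1/2}$ for both branches, and \eqref{gain} follows. If $\la>1$, the factor $h^{-1/4}=\la^{1/2}$ is absorbed by $(\la R)^{-1/2}$, which gives \eqref{gain} for $R\ge2$. For $R=1$ we sum the bound without gain over $B_{1/\la}$ and the dyadic shells between the radii $1/\la$ and $1$.
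\end{proof}

Fix $K=l-6$ and $\gamma=\frac12\min\{s,\sigma\}$. Let $d(y)=(y+y^{-1})^{-\sigma}$. Let $m_a(\la)=\la^a$ for $\la\le1$ and $m_a(\la)=\la^{-1}$ for $\la>1$. On a time interval $I$ we define, with $R\ge1$ dyadic,
\begin{gather*}
\|f\|_{LE_k}=\sup_RR^{-1/2}\|[f]_k\|_{L^2(I\times B_R)},\qquad
\|f\|_{(R)}=\big\|\sup_{A_R}[f]_K\big\|_{L^2(I)},\qquad
\|f\|_{S^a}=\sup_RR^a\|f\|_{(R)},\\
\|f\|_{\cD^a}=\sup_\la\frac1{m_a(\la)}\Big(\sup_R\frac{R^{1/2}}{d(\la_*R)}\|f_\la\|_{(R)}+\la_*^{1/2}\|f_\la\|_{LE_K}\Big),\\
\|F\|_{\cN^a}=\|F\|_{L^1\cH^{l-1}}+\sup_{\la\le1}\la^{-a}\|F_\la\|_{L^1\cH^3}.
\end{gather*}
Since $0<\gamma<\sigma$, we have $\sum_\la m_\gamma(\la)d(\la_*R)\lesssim R^{-\gamma}$. Therefore
\begin{equation}\label{embed}
\|f\|_{S^{1/2+\gamma}}\lesssim\|f\|_{\cD^\gamma}\le\|f\|_{\cD^s}.
\end{equation}

\begin{Proposition}\label{linear}
Let $a\in\{\gamma,s\}$, and let $\partial_tU=\mathbb BU+F$ on an interval $I$ with left endpoint $t_0$. Then
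\[
\|(n,\QQ u)\|_{\cD^a}+\|X\|_{S^a}+\|(\nabla X,\nabla\QQ u)\|_{LE_K}+\sup_I\|U\|_{l-1,a}\lesssim\|U(t_0)\|_{l-1,a}+\|F\|_{\cN^a}.
\]
\end{Proposition}

\begin{proof}
Let $N_\la=\jp\la^3(\|U_\la(t_0)\|_K+\|F_\la\|_{L^1\cH^K})$. We claim that
\begin{equation}\label{dyadic}
\begin{gathered}
\|(n,\QQ u)_\la\|_{(R)}\lesssim\jp\la R^{-1/2}d(\la_*R)N_\la,\qquad \|X_\la\|_{(R)}\lesssim\jp{\la_*R}^{-1/2}N_\la,\\
\la_*^{1/2}\|(n,\QQ u)_\la\|_{LE_K}+\jp\la^{-1}\|(\nabla X,\nabla\QQ u)_\la\|_{LE_K}\lesssim N_\la .
\end{gathered}
\end{equation}
Suppose first that $\ep_1=\ep_2=0$ and $F=0$. On the branch $\Lambda_\pm$, the functions $\QQ u$, $X$ and $n$ are obtained from $V$ by multipliers of size $O(1)$, $O(1/\Lambda_\pm)$ and $O(|\xi|/\Lambda_\pm)$, respectively. Since $\Gamma^\alpha$ commutes with the system, Lemma \ref{key} gives \eqref{dyadic} without the factor $\jp\la^3$ in $N_\la$.

These norms are invariant under time translation. For general $\ep_i$ and $F=0$, we may therefore treat $-\mathbb DV$ as a source for the inviscid flow, and use Minkowski's inequality and \eqref{L1visc}. A second application of Duhamel's formula, now with $e^{t\mathbb B}$, includes $F$. This proves \eqref{dyadic}.

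Since $K+5=l-1$, $N_\la$ is at most $C\min\{\la^a,\la^{-2}\}$ times the right side in the proposition. The first three bounds follow, using $\sum_{\la\le1}\la^a\jp{\la R}^{-1/2}\lesssim R^{-a}$. The last follows from \eqref{twoside}.
\end{proof}

\section{Proof of Global Existence}

For fixed $\ep$, system \eqref{sys} is a symmetrizable hyperbolic--parabolic system, and its only nonlocal term is bounded on every $H^k$. The classical local theory \cite{VH} therefore applies. Small data in $H^k$, $k\ge4$, give a unique local solution in $C_tH^k$, which continues with the same regularity as long as its $H^4$ norm stays small. If $U_0\in\cH^k$ for all $k$, the same holds for $U(t)$, locally uniformly in time. This follows by applying the $H^k$ energy estimates to difference quotients of rotated solutions, once for each rotation. We work with such smooth solutions until the end of this section.

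If $\ep_i=0$, then $\omega_i$ solves a homogeneous linear transport system with zero data. Hence $\omega_i=w_i=0$, and we put $\mathcal W_i=0$. Otherwise, on $I=[0,T]$ we put
\[
\mathcal W_i=\ep_i^{-1}\|\omega_i\|_{L^\infty\cH^{l-2}}+\ep_i^{-1/2}\big(\|\omega_i\|_{L^2\cH^{l-1}}+\|w_i\|_{\cD^s}\big).
\]
Define
\begin{equation}\label{M}
\begin{split}
\cM(T)={}&\|U\|_{L^\infty\cH^l}+\|\nabla X\|_{LE_l}+\|\nabla u\|_{LE_{l-1}}+\|(n,u)\|_{\cD^s}+\|X\|_{S^s}\\
&+\sum_i\Big(\ep_i\|n_i\|_{L^\infty\cH^{l+1}}+\ep_i^{1/2}\|\nabla u_i\|_{L^2\cH^l}+\ep_i^{1/2}\|\nabla^2n_i\|_{L^2\cH^{l-1}}+\mathcal W_i\Big).
\end{split}
\end{equation}
A monomial of order $l+1$ contains at least two ordinary derivatives. Therefore
\begin{equation}\label{LEall}
\|n\|_{LE_l}+\|\nabla u\|_{LE_{l-1}}+\sum_i\ep_i^{1/2}\big(\|n_i\|_{LE_{l+1}}+\|\nabla u_i\|_{LE_l}\big)\lesssim\cM .
\end{equation}

\begin{Proposition}\label{apriori}
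There is $m_0>0$, independent of $\ep$ and $T$, such that \eqref{hyp} and $\cM(T)\le m_0$ imply $\cM(T)\lesssim\cK:=\delta+\cM(T)^{3/2}$.
\end{Proposition}

We prove this through a series of lemmas, all under the assumptions of the proposition. We begin with the nonlinear terms. Call
\[
g(n)\,\Gamma^{\alpha_0}f_0\cdots\Gamma^{\alpha_m}f_m\qquad(m\ge1)
\]
an \emph{admissible product} if $g$ is smooth, the $f_k$ are components of $(n,u)$, there are at most three rotations in all, and at least one factor either is a density factor or contains an ordinary derivative.

\begin{lemma}\label{rem}
Let $\Pi$ be one of the following:
\begin{enumerate}
\item[(a)] an admissible product with $\sum|\alpha_k|\le l+1$ and all $|\alpha_k|\le l$;
\item[(b)] $\ep_i$ times an admissible product in $(n_i,u_i)$ with $\sum|\alpha_k|\le l+2$ and all $|\alpha_k|\le l+1$.
\end{enumerate}
Then on every subinterval of $[0,T]$ we have $\|\Pi\|_{L^1L^2}\lesssim\cM\|(n,u)\|_{S^{1/2+\gamma}}\lesssim\cM^2$.
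\end{lemma}

\begin{proof}
If some factor has order at least $4$, give the index $0$ to a factor of highest order. It then contains an ordinary derivative. Otherwise give the index $0$ to the special factor in the definition. All other factors have order at most $l/2+1\le K-2$. By Lemma \ref{prod} and \eqref{radial}, in case (a),
\[
[\Pi]_0\lesssim[(n,u)]_K\big([n]_l+[\nabla u]_{l-1}\big).
\]
In case (b) the last bracket is replaced by $\ep_i([n_i]_{l+1}+[\nabla u_i]_l)$. By \eqref{LEall}, the norm of $\Pi$ in $L^1_tL^2(A_R)$ is $\lesssim R^{1/2}\cM\|(n,u)\|_{(R)}$. We sum in $R$ and use \eqref{embed}.
\end{proof}

Below, $\cR$ denotes any function with $\|\cR\|_{L^1L^2}\lesssim\cM^2$. The sign $\equiv$ denotes equality up to a function of time whose $L^1(0,T)$ norm is $O(\cM^3)$. Thus $\jp{\cR,f}\equiv0$ whenever $\|f\|_{L^\infty L^2}\lesssim\cM$, where $\jp{\cdot,\cdot}$ is the $L^2$ inner product.

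\begin{lemma}\label{low}
We have $\|F\|_{\cN^s}\lesssim\cM^2$ and
\[
\|(n,\QQ u)\|_{\cD^s}+\|X\|_{S^s}+\|(\nabla X,\nabla\QQ u)\|_{LE_K}+\sup_{[0,T]}\|U\|_{l-1,s}\lesssim\cK .
\]
On every subinterval we also have
\begin{equation}\label{tailF}
\|F\|_{\cN^\gamma}\lesssim\cM\|(n,u)\|_{S^{1/2+\gamma}}.
\end{equation}
\end{lemma}

\begin{proof}
The $L^1\cH^{l-1}$ norm of $F$ is controlled by Lemma \ref{rem}. Up to the operator $\QQ$, each term of $F$ has the form $fh$, where $f$ is a component of $(n,u)$ and $h$ is a component of $n$, $\nabla u$, $g(n)\nabla n$ or $g(n)\nabla^2u$. In each case $\|h\|_{LE_3}\lesssim\cM$. Lemma \ref{lowfreq} gives the low frequency bounds for both $\cN^s$ and $\cN^\gamma$. It remains to apply Proposition \ref{linear}.
\end{proof}

Next we estimate the highest--order derivatives.

\begin{lemma}\label{energy}
We have $\|U\|_{L^\infty\cH^l}+\sum_i\ep_i^{1/2}\|\nabla u_i\|_{L^2\cH^l}\lesssim\cK$.
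\end{lemma}

\begin{proof}
Let $|\alpha|\le l$ and write $f_\alpha=\Gamma^\alpha f$. All commutators of $\Gamma^\alpha$ with \eqref{sys} are covered by Lemma \ref{rem}. Thus for each fluid
\begin{equation}\label{diff}
Dn_\alpha+(1+n)\dv u_\alpha=\cR,\qquad Du_\alpha+a\nabla n_\alpha-qE_\alpha-\ep\rho^{-1}\cL u_\alpha=\cR,
\end{equation}
and $\partial_tE_\alpha+\QQ(u_{1\alpha}-u_{2\alpha})=\cR$. Multiply these equations by $\bar\rho a(1+n)^{-1}n_\alpha$, $\bar\rho u_\alpha$ and $E_\alpha$, integrate, and add. The pressure terms cancel after integration by parts. The electric terms cancel because $q_1\bar\rho_1=1$ and $q_2\bar\rho_2=-1$.

A derivative that falls on a coefficient produces a term $\jp{\cR,U_\alpha}$; for time derivatives we use $\partial_tn=-\dv((1+n)u)$. Since $\cL=(\mu+\nu)\nabla\dv-\mu\curl\curl$, we get
\begin{multline*}
\frac12\frac d{dt}\int\Big(\sum_i\bar\rho_i\Big(\frac{a_in_{i\alpha}^2}{1+n_i}+|u_{i\alpha}|^2\Big)+|E_\alpha|^2\Big)dx\\
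+\sum_i\ep_i\int\frac{\mu_i|\curl u_{i\alpha}|^2+(\mu_i+\nu_i)|\dv u_{i\alpha}|^2}{1+n_i}dx\equiv0 .
\end{multline*}
Integration in time proves the lemma.
\end{proof}

We shall also use a second--order form of the system. For $|\alpha|\le l-1$ put
\[
y_i=\bar\rho_i^{1/2}\Gamma^\alpha n_i,\qquad z_i=-\bar\rho_i^{1/2}(1+n_i)\dv\Gamma^\alpha u_i,\qquad p_i=P_i'(\rho_i),\qquad k_i=(\mu_i+\nu_i)/\rho_i .
\]
The commutators in \eqref{diff} now have one derivative to spare. Taking the divergence of the second equation gives
\begin{equation}\label{second}
D_iy_i=z_i+f_i,\qquad D_iz_i=p_i\Delta y_i-e_i(e\cdot y)+\ep_ik_i\Delta z_i+\cR .
\end{equation}
Here $f_i$ is a sum of admissible products of total order at most $l$, with factors of order at most $l-1$. Hence $f_i$, $\nabla f_i$ and $\ep_i\nabla^2f_i$ are of type $\cR$. By Lemma \ref{energy},
\begin{equation}\label{yz}
\|(y,\nabla y,z)\|_{L^\infty L^2}+\sum_i\ep_i^{1/2}\|\nabla z_i\|_{L^2L^2}\lesssim\min\{\cK,\cM\}.
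\end{equation}

\begin{lemma}\label{density}
We have $\sum_i\big(\ep_i\|n_i\|_{L^\infty\cH^{l+1}}+\ep_i^{1/2}\|\nabla^2n_i\|_{L^2\cH^{l-1}}\big)\lesssim\cK$.
\end{lemma}

\begin{proof}
Let $\eta_i=z_i-\ep_ik_i\Delta y_i$, so that $\|\eta\|_{L^\infty L^2}\lesssim\cM$. By Lemma \ref{rem}(b), $D(\ep k\Delta y)=\ep k\Delta z+\cR$. Therefore
\begin{equation}\label{eta}
D_i\eta_i=p_i\Delta y_i-e_i(e\cdot y)+\cR .
\end{equation}
Put $\zeta=\sum_ic_i^{-2}e_i\eta_i$ and $\kappa_0=\sum_ic_i^{-2}e_i^2$. Multiply \eqref{eta} by $c_i^{-2}\eta_i$, and multiply the gradient of the first equation of \eqref{second} by $c_i^{-2}p_i\nabla y_i$. This gives
\begin{equation}\label{bd1}
\frac12\frac d{dt}\sum_ic_i^{-2}\int\big(\eta_i^2+p_i|\nabla y_i|^2\big)dx+\sum_i\ep_ic_i^{-2}\int p_ik_i|\Delta y_i|^2dx\equiv-\jp{\zeta,e\cdot y}.
\end{equation}
We now cancel the right side. For each fluid, both
\[
u\cdot\nabla\eta=\dv(u\eta)-\eta\dv u\quad\text{and}\quad(p-c^2)\Delta y=\dv\big((p-c^2)\nabla y\big)-\nabla p\cdot\nabla y
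\]
have the form $\cR+\dv\cR$. So \eqref{eta} implies $\partial_t\zeta=-(\kappa_0-\Delta)(e\cdot y)+\cR+\dv\cR$, and hence
\begin{equation}\label{bd2}
\frac12\frac d{dt}\jp{\zeta,(\kappa_0-\Delta)^{-1}\zeta}\equiv-\jp{\zeta,e\cdot y}.
\end{equation}
Subtract \eqref{bd2} from \eqref{bd1} and integrate in time. Since $\|\zeta\|_{H^{-1}}\lesssim\|(z,\nabla y)\|_{L^2}\lesssim\cK$, we find
\[
\|\eta\|_{L^\infty L^2}^2+\sum_i\ep_i\|\Delta y_i\|_{L^2L^2}^2\lesssim\cK^2 .
\]
Finally $\ep_ik_i\Delta y_i=z_i-\eta_i$, which gives the bound in $L^\infty\cH^{l+1}$.
\end{proof}

We turn to the divergence--free parts.

\begin{lemma}\label{vort}
For $i=1,2$ we have $\mathcal W_i\lesssim\cK$ and $\sup_{[0,T]}\|w_i\|_{l-1,s}\lesssim\ep_i\cK$.
\end{lemma}

\begin{proof}
Fix a fluid with $\ep=\ep_i>0$. Its vorticity solves
\begin{equation}\label{omega}
\partial_t\omega+\curl(\omega\times u)=D\omega-\omega\cdot\nabla u+\omega\dv u=\ep\mu\rho^{-1}\Delta\omega+\ep\nabla\rho^{-1}\times\cL u .
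\end{equation}
From \eqref{M}, \eqref{embed}, \eqref{radial} and Lemma \ref{rem} we record that
\begin{equation}\label{facts}
\|[(u,X)]_K\|_{L^2L^\infty}\lesssim\cM,\qquad \jp x[\omega]_K\lesssim\ep\cM,\qquad \|\QQ(nu)\|_{L^1\cH^l}\lesssim\cM^2 .
\end{equation}

\emph{Step 1: derivatives of the vorticity.} Let $W=(\Gamma^\alpha\omega)_{|\alpha|\le l-2}$. After applying $\Gamma^\alpha$, the last term of \eqref{omega} and the viscous commutator are $\ep$ times products of type (a) in Lemma \ref{rem}. Thus
\[
DW=\ep\mu\rho^{-1}\Delta W+\TT[u]W+\ep\cR .
\]
The matrix $\TT[v]$ is linear in $v$. The component $(\TT[v]W)_\alpha$ is a constant coefficient combination of products $\Gamma^\beta v\,W_{\alpha'}$ with $|\beta|\ge1$ and $|\beta|+|\alpha'|\le|\alpha|+1$, where $\beta$ and $\alpha'$ together contain no more rotations than $\alpha$. Since $|\beta|\le l-1$, Sobolev's inequality gives
\begin{equation}\label{Tsmall}
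\|\TT[X]\|_{L^\infty}+\|\nabla\TT[X]\|_{L^3}\lesssim\|n\|_l\lesssim\cM .
\end{equation}
Set $\widetilde W=(I-\TT[X])W$. By \eqref{Xeq} the term $\TT[u]W$ cancels, and
\begin{gather*}
D\widetilde W=(I-\TT[X])\big(\ep\mu\rho^{-1}\Delta W+\ep\cR\big)+H,\\
H=\TT[w]W-\TT[\QQ(nu)]W-\TT[X]\TT[u]W-(u\cdot\nabla\TT[X])W .
\end{gather*}
We claim that $\|H\|_{L^1L^2}\lesssim\ep\cM^2$. H\"older's inequality with $L^6\times L^3$ bounds the first term by $\|\omega\|_{L^2\cH^{l-1}}^2\lesssim\ep\cM^2$. Putting the factor of lower order in $L^\infty$ bounds the second by $\|\QQ(nu)\|_{L^1\cH^l}\|\omega\|_{L^\infty\cH^{l-2}}\lesssim\ep\cM^3$.

The last two terms are sums of products $\Gamma^\beta X\,\Gamma^{\beta'}u\,\Gamma^{\alpha'}\omega$ of total order at most $l$, with $|\alpha'|\le l-2$ and at most three rotations in all. Moreover $|\beta|+|\beta'|\ge j+1$, where $j$ is the larger of the numbers of rotations in $\beta$ and $\beta'$. We apply Lemma \ref{prod}. In the three cases $|\beta|,|\beta'|\le l/2$, $|\beta|>l/2$ and $|\beta'|>l/2$, it bounds the spherical $L^2$ norm of the product by, respectively,
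\[
[X]_K[u]_K[\omega]_{l-2},\qquad [\nabla X]_{l-1}[u]_K[\omega]_K,\qquad [X]_K[\nabla u]_{l-1}[\omega]_K .
\]
Each of these is $O(\ep\cM^3)$ in $L^1L^2$. For the first, use \eqref{facts}. For the second, pair the $LE$ norm of $\nabla X$ with the $S^{1/2+\gamma}$ norm of $u$, as in Lemma \ref{rem}. For the third, use \eqref{facts} and $\|\jp x^{-1}[\nabla u]_{l-1}\|_{L^2L^2}\lesssim\cM$. This proves the claim.

By the continuity equation, $\frac12\frac d{dt}\int\rho|\widetilde W|^2dx=\int\rho\widetilde W\cdot D\widetilde Wdx$. By \eqref{Tsmall} and $\|W\|_{L^6}\lesssim\|\nabla W\|_{L^2}$,
\[
\jp{\widetilde W,(I-\TT[X])\Delta W}\le-(1-C\cM)\|\nabla W\|_{L^2}^2 .
\]
Since $\|W\|_{L^\infty L^2}\lesssim\ep\cM$ and $\|W(0)\|_{L^2}\lesssim\ep\delta$, we conclude that
\begin{equation}\label{Wfinal}
\|W\|_{L^\infty L^2}+\ep^{1/2}\|\nabla W\|_{L^2L^2}\lesssim\ep\cK .
\end{equation}

\emph{Step 2: low frequencies.} Applying $\PP$ to \eqref{lin} gives
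\[
\partial_tw-\ep\mu\bar\rho^{-1}\Delta w=-\PP\big(\omega\times u+\ep n\rho^{-1}\cL u\big).
\]
By \eqref{Xeq}, the function $\widetilde w=w+\PP(\omega\times X)$ solves
\begin{gather*}
\partial_t\widetilde w-\ep\mu\bar\rho^{-1}\Delta\widetilde w=\PP\big(H'-\ep n\rho^{-1}\cL u\big),\\
H'=\omega\times(\QQ(nu)-w)+\partial_t\omega\times X-\ep\mu\bar\rho^{-1}\Delta(\omega\times X).
\end{gather*}
By \eqref{omega} and Lemma \ref{prod},
\[
[H']_3\lesssim[\omega]_K\big([\QQ(nu)]_K+[w]_K+[u]_K[X]_K+\ep[X]_K\big)+\ep[n]_K[u]_K[X]_K .
\]
We use \eqref{facts} together with
\[
\|\omega\|_{L^\infty\cH^K}\lesssim\ep\cM,\quad \|\omega\|_{L^2\cH^K}\lesssim\ep^{1/2}\cM,\quad \|w\|_{(R)}\lesssim\ep^{1/2}R^{-1/2}\cM,\quad \|X\|_{(R)}\le R^{-s}\cM .
\]
They show that $\|[H']_3\|_{L^1_tL^2(A_R)}\lesssim\ep\cM^2R^{-s}$. Let $\la\le1$. Lemma \ref{lowfreq}(i) for $H'$, Lemma \ref{lowfreq}(ii) for $n\rho^{-1}\cL u$, and the energy estimate for the heat equation give
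\[
\|\widetilde w_\la\|_{L^\infty\cH^3}+\ep^{1/2}\la\|\widetilde w_\la\|_{L^2\cH^3}\lesssim\|\widetilde w_\la(0)\|_3+\ep\la^s\cM^2 .
\]
Bernstein's inequality from $L^{3/2}$ to $L^2$ gives $\|(\omega\times X)_\la\|_3\lesssim\la^{1/2}\|\omega\|_3\|n\|_3$ at each time. Hence
\begin{equation}\label{wlow}
\|w_\la\|_{L^\infty\cH^3}+\ep^{1/2}\la\|w_\la\|_{L^2\cH^3}\lesssim\ep\la^s\cK .
\end{equation}
We use \eqref{wlow} for frequencies $\la\le1$ and \eqref{Wfinal} for the others. This bounds $\|\omega\|_{L^2\cH^{l-1}}$ by $C\ep^{1/2}\cK$ and $\|w\|_{l-1,s}$ by $C\ep\cK$. Lemma \ref{parab} then gives $\|w\|_{\cD^s}\lesssim\ep^{1/2}\cK$.
\end{proof}

It remains to bound the local energy at the highest order.

\begin{lemma}\label{morawetz}
We have $\|\nabla X\|_{LE_l}^2+\|\nabla u\|_{LE_{l-1}}^2\lesssim\cK^2+\cK\cM$.
\end{lemma}

\begin{proof}
Fix $R\ge1$. Let $\psi=(R^2+|x|^2)^{1/2}$ and $\cA=\nabla\psi\cdot\nabla+\frac12\Delta\psi$. The operator $\cA$ is skew--symmetric, and
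\[
|\nabla^k\psi|\lesssim\jp x^{1-k}\ \ (k\ge1),\qquad \nabla^2\psi\ge R^2\psi^{-3}I,\qquad \Delta^2\psi=-15R^4\psi^{-7}.
\]
We differentiate $\sum_i\jp{z_i,\cA y_i}$ using \eqref{second}. Skew--symmetry gives $\jp{z_i,\cA z_i}=0$. It also removes the electric coupling, since
\[
\sum_i\jp{e_i(e\cdot y),\cA y_i}=\jp{e\cdot y,\cA(e\cdot y)}=0 .
\]
For each fluid the transport terms add up to $\jp{z,(\dv u)\cA y+[u\cdot\nabla,\cA]y}$. The second entry is $O((|u|+|\nabla u|)(|y|+|\nabla y|))$, so it is of type $\cR$. Integrating by parts in $\jp{p\Delta y,\cA y}$ and in the viscous term, we obtain
\[
\frac d{dt}\sum_i\jp{z_i,\cA y_i}+\sum_i\int p_i\Big(\nabla^2\psi(\nabla y_i,\nabla y_i)-\frac14(\Delta^2\psi)y_i^2\Big)dx\equiv-\sum_i\ep_i\jp{k_i\nabla z_i,\nabla\cA y_i},
\]
uniformly in $R$. By Hardy's inequality, $\|\nabla\cA y\|_{L^2}\lesssim\|\nabla^2y\|_{L^2}+\|\jp x^{-2}y\|_{L^2}$. So by \eqref{yz} and \eqref{M} the right side has time integral $O(\cK\cM)$. It follows that $R^{-1}\|\nabla y\|_{L^2([0,T]\times B_R)}^2\lesssim\cK^2+\cK\cM$. Together with Lemma \ref{low}, this gives
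\begin{equation}\label{nLE}
\|n\|_{LE_l}^2\lesssim\cK^2+\cK\cM .
\end{equation}

Next let $\chi_R=R^{-1}\chi_0(x/R)$, where $\chi_0\ge0$ is smooth, supported in $B_2$ and equal to $1$ on $B_1$. By \eqref{second},
\[
\jp{z_i,\chi_Rz_i}\equiv\frac d{dt}\jp{z_i,\chi_Ry_i}+\jp{p_i\nabla y_i+\ep_ik_i\nabla z_i,\nabla(\chi_Ry_i)}+\jp{e_i(e\cdot y),\chi_Ry_i}.
\]
By \eqref{yz} and \eqref{nLE}, this gives $\|\dv u\|_{LE_{l-1}}^2\lesssim\cK^2+\cK\cM$.

Every curl--free field $v$ satisfies $\|\nabla v\|_{L^2(B_R)}\lesssim\|\dv v\|_{L^2(B_{2R})}+\|v\|_{L^2(B_{2R})}$. We apply this to $\Gamma^\alpha X$ and $\Gamma^\alpha\QQ u$ for $|\alpha|>K$. Such a monomial contains an ordinary derivative, so the last term is controlled by induction on $|\alpha|$, starting from Lemma \ref{low}. This proves the required bounds for $\nabla X$ and $\nabla\QQ u$. Finally, $\|\nabla w\|_{LE_{l-1}}\lesssim\|\omega\|_{L^2\cH^{l-1}}\lesssim\cK$ by Lemma \ref{vort}.
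\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori} and of global existence]
Lemmas \ref{low}--\ref{morawetz} give $\cM^2\lesssim\cK^2+\cK\cM$, and hence $\cM\lesssim\cK$.

We check that $\cM(T)$ is finite and continuous. Up to $\QQ$, the source $F$ and its rotational derivatives belong to $L^1\cap L^2$, locally uniformly in time. So $\|U\|_{l,s}$ is locally bounded, by \eqref{twoside}. By Lemma \ref{parab} and \eqref{radial}, each time--integrated norm in \eqref{M} is then $O(|I|^{1/2})$ on a short interval $I$, with a constant that may depend on the solution and on $\ep$. Thus $\cM$ is continuous and $\cM(0)\lesssim\delta$.

For small $\delta_0$, the continuity argument gives $\cM(T)\lesssim\delta$ throughout the lifespan, so the solution is global. The bounds \eqref{bound} and \eqref{wbound} follow from Lemmas \ref{low} and \ref{vort}, from \eqref{embed}, and from $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$.

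For general data we cut off high frequencies with a radial multiplier. This preserves \eqref{hyp} and the Poisson constraint. By the $L^2$ energy estimate for differences, the corresponding global solutions converge in $C([0,T];L^2)$ for every $T$. The limit solves \eqref{sys}, and the bounds, including $\cM\lesssim\delta$ on $[0,\infty)$, pass to it by lower semicontinuity. Uniqueness and continuity in $H^l$ follow from the local theory.
\end{proof}

\section{Proof of Upper and Lower Decay Estimates}

\begin{proof}[Proof of \eqref{upper}]
We may assume $\bep>0$. Define $\Pi_i$ by $\Pi_i''(\rho)=P_i'(\rho)/\rho$ and $\Pi_i(\bar\rho_i)=\Pi_i'(\bar\rho_i)=0$. The physical energy
\[
\cE=\int\Big(\sum_i\big(\tfrac12\rho_i|u_i|^2+\Pi_i(\rho_i)\big)+\tfrac12|E|^2\Big)dx\approx\|U\|_{L^2}^2
\]
satisfies
\begin{equation}\label{phys}
\frac{d\cE}{dt}+\sum_i\ep_i\big(\mu_i\|\omega_i\|_{L^2}^2+(\mu_i+\nu_i)\|\dv u_i\|_{L^2}^2\big)=0 .
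\end{equation}
Let $\mathfrak d(f)=\||\nabla|\jp\nabla^{-3}f\|_{L^2}$. Since $\dot H^{3/4}\subset L^4$, we have $\|f\|_{W^{2,4}}^2\lesssim\mathfrak d(f)\|f\|_{H^8}$. We apply this to $U^\parallel$ and to $w_i$, and use \eqref{bound}--\eqref{wbound}:
\[
\|F\|_{L^2}\lesssim\|(n,u)\|_{W^{2,4}}^2\lesssim\delta\,\mathfrak d(U^\parallel)+\delta\sum_i\ep_i\mathfrak d(w_i).
\]
Integrate \eqref{obseq} in $\xi$, use \eqref{phys}, and absorb the contribution of $F$. For $t_1<t_2$ we get
\begin{equation}\label{diss}
\int_{t_1}^{t_2}\Big(\bep\,\mathfrak d(U^\parallel)^2+\sum_i\ep_i\mathfrak d(w_i)^2\Big)dt\lesssim\cE(t_1).
\end{equation}

Suppose $\|f\|_{3,s}\le A$ and $0<\la\le1$. Splitting the frequencies at $\la$ and $\la^{-1/2}$ gives $\|f\|_{L^2}\lesssim A\la^s+\la^{-1}\mathfrak d(f)+A\la^{1/2}$. The choice $\la^s=c\|f\|_{L^2}/A$ with $c$ small yields
\[
\mathfrak d(f)\gtrsim A^{-1/s}\|f\|_{L^2}^{1+1/s}.
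\]
We take $A=C\delta$ for $U^\parallel$, and $A=C\delta\ep_i$ for $w_i$ when $\ep_i>0$. Since $\ep_i^{1-2/s}\ge1\ge\bep$, the integrand in \eqref{diss} is $\gtrsim\bep\delta^{-2/s}\cE^{1+1/s}$. As $\cE$ is nonincreasing,
\[
\bep t\,\cE(t)^{1+1/s}\lesssim\delta^{2/s}\cE(t/2).
\]
So $g(t)=\delta^{-2}(\bep t)^s\cE(t)$ satisfies $g(t)^{1+1/s}\lesssim g(t/2)$. Taking suprema over finite intervals gives $g\lesssim1$. Together with $\cE\lesssim\delta^2$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Choose a dyadic $\la\le1$ with $\la\approx(1+\bep t)^{-1/2}$. By Duhamel's formula, \eqref{twoside} and Lemma \ref{low},
\[
\|U_\la(t)\|_{L^2}\ge c\|(U_0)_\la\|_{L^2}-C\|F_\la\|_{L^1L^2}\ge(c\delta^{3/2}-C\delta^2)\la^s .
\]
This gives \eqref{lower} when $\delta_0$ is small.
\end{proof}

\section{Proof of the Vanishing Viscosity Limits}

Let $\ep^k\to\ep^*$ in $[0,1]^2$, and denote the corresponding solutions by $U^k$ and $U^*$. Their derivatives $\Gamma^\alpha$, $|\alpha|\le5$, are uniformly bounded in $L^2\cap L^\infty$. We apply the multipliers of Lemma \ref{energy} to $\Gamma^\alpha(U^k-U^*)$, $|\alpha|\le3$, and absorb the viscous commutators in the dissipation. Gronwall's inequality gives
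\[
\sup_{[0,T]}\|U^k-U^*\|_3\le C_T|\ep^k-\ep^*| .
\]
Interpolation with \eqref{bound}, in the ordinary derivatives and in the low frequency exponent, shows that
\begin{equation}\label{local}
\sup_{[0,T]}\|U^k-U^*\|_{l-1,\gamma}\to0\qquad\text{for every }T .
\end{equation}
It is therefore enough to prove
\begin{equation}\label{tail}
\lim_{T\to\infty}\limsup_{k\to\infty}\sup_{t\ge T}\|U^k(t)\|_{L^\infty}=0
\end{equation}
for every such sequence, including the constant one. If $\ep^*\ne(0,0)$, then \eqref{tail} follows from \eqref{upper}, \eqref{bound} and interpolation. So let $\ep^*=(0,0)$, and write $\mathbb B_k$ for the linear operator with parameters $\ep^k$.

\begin{lemma}\label{lintail}
Let $f^k=(f^k)^\parallel$ converge to $f$ in $\|\cdot\|_{l-1,\gamma}$, where $\|f\|_{l,s}<\infty$. Denote by $\theta_k(T)$ the sum of the $S^{1/2+\gamma}$ norm of the $(n,u)$ components of $e^{t\mathbb B_k}f^k$ on $[T,\infty)$ and of $\sup_{t\ge T}\|e^{t\mathbb B_k}f^k\|_{L^\infty}$. Then $\lim_{T\to\infty}\limsup_{k\to\infty}\theta_k(T)=0$.
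\end{lemma}

\begin{proof}
By Proposition \ref{linear}, \eqref{embed} and approximation, we may assume that $f^k=f$ and $\widehat f\in C_c^\infty(\R^3\setminus\{0\})$. On the support of $\widehat f$, the eigenvalues of $\mathbb A$ are simple and have nonvanishing gradients. For large $k$ the same holds for $\mathbb A-\mathbb D$, with uniform bounds on the eigenvalues, the spectral projections and their derivatives. The eigenvalues have nonpositive real parts.

Nonstationary phase therefore gives $[e^{t\mathbb B_k}f]_K=O(t^{-2})$ on $|x|\le ct$, uniformly in large $k$. So the shells with $R\le cT$ contribute $O(T^{\gamma-1})$ to the $S^{1/2+\gamma}$ norm. The other shells contribute $O(T^{\gamma-\sigma})$ by \eqref{dyadic}. On $|x|\ge ct$ the solution is $O(t^{-1})$ by \eqref{radial} and the Sobolev inequality on spheres.
\end{proof}

Let $\Theta_k(T)$ be the $S^{1/2+\gamma}$ norm of $(n^k,u^k)$ on $[T,\infty)$, and let
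\[
\Theta=\lim_{T\to\infty}\limsup_{k\to\infty}\Theta_k(T)\lesssim\delta .
\]
Fix $T_0$ and write Duhamel's formula for $(U^k)^\parallel$ from time $T_0$. By \eqref{local}, Lemma \ref{lintail} applies to the linear term. By Proposition \ref{linear} and \eqref{tailF}, the integral term is $O(\delta\Theta_k(T_0))$ in both norms of that lemma. By Lemma \ref{vort}, $w^k\to0$ in both norms. Hence $\Theta$ and the left side of \eqref{tail} are at most $C\delta\limsup_k\Theta_k(T_0)$.

Letting $T_0\to\infty$ gives $\Theta\le C\delta\Theta$. So $\Theta=0$ for small $\delta_0$, and \eqref{tail} follows. This completes the proof of Theorem \ref{main}.

\section{Analytic tools}

Integrating $\partial_r\|f(r\,\cdot)\|_{L^2(\mathbb S^2)}^2$ from $r$ to infinity and using Hardy's inequality gives
\[
|x|^2[f]_0^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2},\qquad |x|[f]_0^2\lesssim\|\nabla f\|_{L^2}^2,
\]
the second for $f\in\dot H^1$. With the Sobolev and Bernstein inequalities we obtain, for $\la\le1$,
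\begin{equation}\label{radial}
\jp x[f]_k\lesssim\|f\|_{k+2},\qquad \jp x^{1/2}[f]_k\lesssim\|\nabla f\|_{k+1},\qquad [f_\la]_k\lesssim\la^{3/2}\jp{\la x}^{-1}\|f_\la\|_{\min\{k,3\}}.
\end{equation}

\begin{lemma}\label{prod}
Suppose that $\alpha_0,\dots,\alpha_m$ contain at most three rotations in all. Let $j$ be the largest number of rotations in any one of $\alpha_1,\dots,\alpha_m$. Then
\[
\big[\Gamma^{\alpha_0}f_0\cdots\Gamma^{\alpha_m}f_m\big]_0\lesssim[f_0]_{|\alpha_0|+(j-1)_+}\prod_{k=1}^m[f_k]_{|\alpha_k|+2}.
\]
In particular, $[fh]_3\lesssim[f]_5[h]_3$.
\end{lemma}

\begin{proof}
On $\mathbb S^2$ we have $H^2\subset L^\infty$ and $H^1\subset L^4$. Put in $L^\infty$ each factor with $k\ge1$ that has at most one rotation. At most one factor with $k\ge1$ remains. If it has two rotations, put it and the factor with index $0$ in $L^4$. If it has three, put it in $L^2$ and the factor with index $0$ in $L^\infty$. No factor ends up with more than three rotations.
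\end{proof}

\begin{lemma}\label{lowfreq}
Let $\la\le1$.

(i) For $a\in\{\gamma,s\}$ we have $\|H_\la\|_{L^1\cH^3}\lesssim\la^a\sup_RR^a\|[H]_3\|_{L^1_tL^2(A_R)}$. In particular,
\[
\|(fh)_\la\|_{L^1\cH^3}\lesssim\la^\gamma\|f\|_{S^{1/2+\gamma}}\|h\|_{LE_3}.
\]

(ii) We have $\|(fh)_\la\|_{L^1\cH^3}\lesssim\la^s\|f\|_{\cD^s}\|h\|_{LE_3}$.
\end{lemma}

\begin{proof}
If $g$ is supported in $A_R$, then $\|g_\la\|_{L^2}\lesssim\min\{1,(\la R)^{3/2}\}\|g\|_{L^2}$. Apply this to $\mathbf 1_{A_R}\Gamma^\alpha H$, $|\alpha|\le3$, and sum in $R$. This proves (i).

For (ii), normalize both norms on the right to $1$. For $|\alpha|\le3$, dyadic $\la'$ and dyadic $R$, let $g=\mathbf 1_{A_R}\Gamma^\alpha(f_{\la'}h)$. Lemma \ref{prod} and the first part of the $\cD^s$ norm give
\[
\|g_\la\|_{L^1L^2}\lesssim m_s(\la')\,d(\la'_*R).
\]
The dual of the last inequality in \eqref{radial}, with $k=0$, gives $\|g_\la\|_{L^2}\lesssim\la^{1/2}R^{-1}\|[g]_0\|_{L^1}$. By the Cauchy--Schwarz inequality and the second part of the $\cD^s$ norm,
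\[
\|g_\la\|_{L^1L^2}\lesssim m_s(\la')(\la/\la'_*)^{1/2}.
\]
Fix $s_1\in(s,\frac12)$. We use the first bound for $\la'\le\la$, and a geometric mean of the two bounds for $\la'>\la$. The sum over $R$ is then $\lesssim m_s(\la')\min\{1,(\la/\la'_*)^{s_1}\}$. Its sum over $\la'$ is $\lesssim\la^s$.
\end{proof}

\begin{lemma}\label{parab}
On any time interval, $\|f\|_{\cD^s}\lesssim\sup_{\la\le1}\la^{1-s}\|f_\la\|_{L^2\cH^3}+\|\nabla f\|_{L^2\cH^{K+2}}$.
\end{lemma}

\begin{proof}
For $\la\le1$, the last inequality in \eqref{radial} and $\sigma<\frac12$ give
\[
\frac{R^{1/2}}{d(\la R)}\|f_\la\|_{(R)}+\la^{1/2}\|f_\la\|_{LE_K}\lesssim\la\|f_\la\|_{L^2\cH^3}.
\]
For $\la>1$, the first inequality in \eqref{radial} bounds the corresponding expression by $\|f_\la\|_{L^2\cH^{K+2}}\lesssim\la^{-1}\|\nabla f\|_{L^2\cH^{K+2}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi--geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.

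\bibitem{CWZ} Q. Chen, G. Wu, Y. Zhang, Optimal large time behavior of the compressible bipolar Navier--Stokes--Poisson system with unequal viscosities, arXiv:2104.08565; Commun. Math. Sci. 21 (2023), 323--349.

\bibitem{CTZ} Y.-P. Choi, H. Tang, W. Zou, Global existence and time decay for a bipolar Euler--Poisson system with one pressureless and undamped fluid, arXiv:2609.10959.

\bibitem{D} R. Danchin, Zero Mach number limit in critical spaces for compressible Navier--Stokes equations, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 27--75.

\bibitem{GMP} P. Germain, N. Masmoudi, B. Pausader, Nonneutral global solutions for the electron Euler--Poisson system in three dimensions, SIAM J. Math. Anal. 45 (2013), 267--278.

\bibitem{G} Y. Guo, Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$, Comm. Math. Phys. 195 (1998), 249--265.

\bibitem{GIP} Y. Guo, A. D. Ionescu, B. Pausader, Global solutions of the Euler--Maxwell two--fluid system in 3D, Ann. of Math. 183 (2016), 377--498. The Euler--Poisson model is treated in the appendix of arXiv:1303.1060.

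\bibitem{GP} Y. Guo, B. Pausader, Global smooth ion dynamics in the Euler--Poisson system, Comm. Math. Phys. 303 (2011), 89--125.

\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012), 2165--2208.

\bibitem{GLNW} Z. Guo, S. Lee, K. Nakanishi, C. Wang, Generalized Strichartz estimates and scattering for 3D Zakharov system, Comm. Math. Phys. 331 (2014), 239--259.

\bibitem{KSS} M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002), 265--279.

\bibitem{LMZ} H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier--Stokes--Poisson system in $\R^3$, Arch. Ration. Mech. Anal. 196 (2010), 681--713.

\bibitem{LYZ} H.-L. Li, T. Yang, C. Zou, Time asymptotic behavior of the bipolar Navier--Stokes--Poisson system, Acta Math. Sci. 29 (2009), 1721--1736.

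\bibitem{MS} J. Metcalfe, C. D. Sogge, Long--time existence of quasilinear wave equations exterior to star--shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006), 188--209.

\bibitem{RS} F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier--Stokes--Poisson system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1255--1294.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic--parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Si} T. C. Sideris, Formation of singularities in three--dimensional compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{SXZ} A. \'Swierczewska-Gwiazda, Y. Xu, J. Zhang, $L^2$--$L^\infty$ decay estimates and inviscid limits for global smooth solutions to the compressible Navier--Stokes--Riesz system, arXiv:2607.05562.

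\bibitem{VH} A. I. Vol'pert, S. I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, Math. USSR Sb. 16 (1972), 517--544.

\bibitem{W} Y. Wang, Decay of the Navier--Stokes--Poisson equations, J. Differential Equations 253 (2012), 273--297.

\bibitem{WZZ} G. Wu, Y. Zhang, A. Zhang, Global existence and time decay rates for the 3D bipolar compressible Navier--Stokes--Poisson system with unequal viscosities, Sci. China Math. 65 (2022).

\bibitem{WW} Z. Wu, W. Wang, Space--time estimates of the 3D bipolar compressible Navier--Stokes--Poisson system with unequal viscosities, Sci. China Math. 67 (2024), 1059--1084.

\end{thebibliography}

\end{document}
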